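# A short proof of the Lam–Thomas theorem on infinite reduced words and the Tits boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Lam and Thomas says that the blocks of infinite reduced words of a Coxeter group index a partition of the Tits boundary of the Davis complex into convex sets, and that the closure relation is the limit weak order. We deduce the whole theorem from one statement about a convex cone of geodesic rays attached to a word. That statement passes to products, is elementary in affine type, and follows from a pigeonhole argument in all other irreducible types. The proof also supplies two steps that are not justified in the original argument.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite and $W$ infinite. Let $X$ be its Davis complex with the usual piecewise Euclidean CAT(0) metric, and let $o$ be the centre of the identity chamber $K$. Write $\partial X$ for the visual boundary and $\partial_TX$ for the same set with the Tits metric. A *wall* $M$ is the fixed set of a reflection. It bounds two closed *half-spaces*, $M^+\ni o$ and $M^-$.

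Write $A\subseteq^*B$ if $A\setminus B$ is finite, and $A=^*B$ if $A$ and $B$ have finite symmetric difference.

Throughout, a *word* is an infinite reduced word: a sequence $\mathbf i=s_1s_2\cdots$ in $S$ whose prefixes $w_n=s_1\cdots s_n$ are all reduced. For $p\in X$, $w\in W$ and $\xi\in\partial X$, put

- $\operatorname{Inv}(p)=\{M: p\notin M^+\}$, $\ \operatorname{Inv}(w)=\operatorname{Inv}(wo)$, and $\operatorname{Inv}(\mathbf i)=\bigcup_n\operatorname{Inv}(w_n)$;
- $\operatorname{Inv}(p,\xi)=\{M: p\notin M \text{ and the ray } [p,\xi) \text{ meets } M\}$, and $\operatorname{Inv}(\xi)=\operatorname{Inv}(o,\xi)$.

The *limit weak order* is given by $\mathbf j\le\mathbf i$ if $\operatorname{Inv}(\mathbf j)\subseteq\operatorname{Inv}(\mathbf i)$. (See [LP, §4] for the equivalent definition by braid limits.) Two words are in the same *block* if $\operatorname{Inv}(\mathbf i)=^*\operatorname{Inv}(\mathbf j)$. Following [LT], define
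$$\partial_TX(\mathbf i)=\{\xi:\ \operatorname{Inv}(\mathbf i)=\operatorname{Inv}(p)\sqcup\operatorname{Inv}(p,\xi)\text{ for some }p\in X\}.$$
Let $C(\xi)$ be the set of points that lie in the boundaries of exactly the same half-spaces as $\xi$.

**Theorem A** (Lam–Thomas [LT, Theorem 1]).

1. *The sets $\partial_TX(\mathbf i)$ and $\partial_TX(\mathbf j)$ are equal or disjoint. They are equal if and only if $\mathbf i$ and $\mathbf j$ are in the same block.*
2. *The sets $\partial_TX(\mathbf i)$ are exactly the classes $C(\xi)$. In particular they partition $\partial_TX$.*
3. *Each $\partial_TX(\mathbf i)$ is path-connected and totally geodesic: any two of its points are joined by a unique Tits geodesic, and it contains that geodesic.*
4. *The closure of $\partial_TX(\mathbf i)$ in $\partial_TX$ is $\bigcup_{\mathbf j\le\mathbf i}\partial_TX(\mathbf j)$.*

### Previous work

The affine case follows from work of Cellini–Papi [CP], Ito [I] and Lam–Pylyavskyy [LP]. The only argument I know for the general case is [LT, §4]. It runs through eighteen numbered statements, including a quantitative estimate on the angles at which geodesics cross walls. Two of its steps need further argument. (All references to [LT] are to the arXiv text.)

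*Nonemptiness.* The proof of [LT, Lemma 16(1)] asserts that an accumulation point of the sequence $w_no$ lies in $\partial_TX(\mathbf i)$. This can fail. Take $W=\langle a,b\rangle\times\langle c,d\rangle=D_\infty\times D_\infty$, so that $X=\mathbb R^2$, and
$$\mathbf i=(ab)(cd)(ab)^2(cd)(ab)^3(cd)\cdots.$$
The points $w_no$ converge to a horizontal direction. Rays in that direction cross no horizontal wall, whereas $\mathbf i$ crosses infinitely many. For general CAT(0) cube complexes the analogous nonemptiness statement is false [FFH, Figure 1].

*Convexity.* The proof of [LT, Proposition 24] shows that a Tits geodesic between two points of $C(\xi)$ stays in every $\partial M^\pm$ containing its endpoints. It does not exclude that the geodesic touches $\partial M$ when its endpoints do not, and so leaves $C(\xi)$.

### What is new

The new contribution is a complete proof of Theorem A by three lemmas and one proposition.

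- Lemmas 1 and 2, a paragraph each, replace the wall and angle analysis of [LT, §4]. No angle estimate is needed.
- Lemma 3 is a short new argument with roots. It leads to Proposition 4, which gives nonemptiness, convexity and the closure formula together, and so settles both points above.

We use standard facts, listed in §2, and the Parallel Wall Theorem, which [LT] also uses. We use no result of [LT].

The idea of iterating the Parallel Wall Theorem in Lemma 1 is from [LT]. The limiting argument in Lemma 2 is a standard device for cocompact actions. Convex sets like those of §4 appear in [CL, FLM, FFH]. Lemma 3 is in the spirit of the principle that large grids of walls come from products or affine subgroups [C, CM, CCT], and of Marquis's results on axes in indefinite type [M]. Those results are not used here.

## 2. Standard facts

### Roots

Let $V$ have basis $(\alpha_s)_{s\in S}$ and the $W$-invariant form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{st})$. The reflection in a root $\beta$ is $r_\beta x=x-2\langle x,\beta\rangle\beta$. The coordinates of a root are all $\ge0$ or all $\le0$. For $J\subseteq S$, let $V_J$ be the span of the $\alpha_s$ with $s\in J$, and let $W_J=\langle J\rangle$.

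We identify each positive root $\beta$ with its wall $M_\beta$. Then $\operatorname{Inv}(w)=\{\beta>0:w^{-1}\beta<0\}$. For a word, $\operatorname{Inv}(w_n)$ consists of the distinct roots $\rho_k=w_{k-1}\alpha_{s_k}$, $1\le k\le n$.

**(R1)** $\operatorname{Inv}(v)\subseteq\operatorname{Inv}(w)$ if and only if reduced expressions for $v$ extend to reduced expressions for $w$ [BB, Proposition 3.1.3].

**(R2)** If $J=\{s_{n+1},\dots,s_m\}$, then $\rho_{n+1},\dots,\rho_m$ span $w_nV_J$, and their reflections generate $w_nW_Jw_n^{-1}$. This is immediate by induction on $m$.

**(R3)** If $\alpha,\beta\in\operatorname{Inv}(w)$, then $\langle\alpha,\beta\rangle>-1$. Otherwise infinitely many roots are nonnegative combinations of $\alpha$ and $\beta$ [BB, Proposition 4.5.4], and all of them lie in the finite set $\operatorname{Inv}(w)$.

**(R4)** A bounded set of roots is finite, because $W$ is discrete in $GL(V)$ [H, §6.2].

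**(R5)** If $W$ is irreducible, infinite and not affine, some $z\in V$ has $\langle z,\alpha_s\rangle\ge1$ for all $s$. Indeed, the least eigenvalue of the Gram matrix is negative [H, §§6.4–6.5]. By Perron–Frobenius it has an eigenvector with positive coordinates, and we take a large negative multiple of this vector.

### Walls

For (W1) and (W2) see [D, Chapters 7 and 12] and [N].

**(W1)** $X$ is a proper CAT(0) space. The group $W$ acts properly by isometries, with compact fundamental domain $K$. The family of walls is locally finite. Half-spaces are convex unions of chambers. A geodesic not contained in a wall meets it at most once, and changes side if it meets it at an interior point.

**(W2)** The Davis complex $X_J$ of $W_J$ is a convex subspace of $X$ containing $o$. The walls meeting it are those of $W_J$. It is the metric product of the $X_{J_k}$, where the $J_k$ are the components of the Coxeter diagram of $J$. If $W$ is irreducible affine, then $X$ is a Euclidean space, and its walls form finitely many families of equally spaced parallel hyperplanes.

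**(W3) Parallel Wall Theorem.** There is a constant $\kappa$ with the following property. If $H$ is a half-space, $x$ lies on no wall, and $d(x,H)>\kappa$, then some half-space $H'\supsetneq H$ does not contain $x$.

After translating $x$ into $K$, this is the theorem of Brink and Howlett [BrH, Theorem 2.8] that all but finitely many positive roots $\beta$ dominate another positive root $\gamma$, meaning that $M_\beta^-\subsetneq M_\gamma^-$.

### Boundaries

See [BH, Chapters II.8 and II.9], and [BH, I.5 and II.3.14] for cones.

**(B1)** The cone topology on $\partial X$ is compact, metrizable, and coarser than the Tits topology. Let $Z\subseteq X$ be closed and convex, and let $p\in Z$. Then $\xi\in\partial Z$ if and only if $[p,\xi)\subseteq Z$, if and only if rays to $\xi$ stay at bounded distance from $Z$. The set $\partial Z$ is closed in the cone topology, and is nonempty if $Z$ is unbounded. In particular, $\partial M^+\cap\partial M^-=\partial M$.

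**(B2)** The angle $\angle_p(\xi,\eta)$ is upper semicontinuous in $(p,\xi,\eta)$ for the cone topology. The angular metric is $\angle(\xi,\eta)=\sup_p\angle_p(\xi,\eta)$, and the Tits metric is its length metric.

**(B3)** The Euclidean cone $\widehat X$ over $(\partial X,\angle)$ is CAT(0). Its points can be viewed as the rays $u$ from $o$ of constant speed $\ge0$, with
$$d(u,u')=\lim_{t\to\infty}d(u(t),u'(t))/t.$$
The apex $0$ is the constant ray, and $\partial X$ is the unit sphere. By this formula, the cone of a product is the product of the cones, a Euclidean space is its own cone, and $\widehat Z$ is convex in $\widehat X$ for closed convex $Z\ni o$.

If $u,u'\ne0$ have directions at angle $<\pi$, then the segment $[u,u']$ avoids $0$. It projects radially onto the unique Tits geodesic between those directions.

### Two immediate consequences

Suppose $p\notin M$, and let $H$ be the half-space of $M$ containing $p$. By (W1) and (B1),
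$$M\in\operatorname{Inv}(p,\xi)\iff\xi\notin\partial H.\tag{2.1}$$
Only finitely many walls meet $[o,p]$, so for all $p\in X$,
$$\operatorname{Inv}(p,\xi)=^*\operatorname{Inv}(\xi).\tag{2.2}$$

The ray $[o,\xi)$ meets walls at a discrete set of times, and meets each wall at most once. Between these times it runs through an infinite sequence of chambers whose inversion sets increase. By (R1), we may therefore fix a word $\mathbf j_\xi$ such that $\operatorname{Inv}(\mathbf j_\xi)=\operatorname{Inv}(\xi)$, and such that $vK$ meets $[o,\xi)$ for infinitely many prefixes $v$ of $\mathbf j_\xi$.

## 3. Three lemmas

Say that a half-space *absorbs* $\mathbf i$ if it contains $w_no$ for all large $n$. Thus $M^-$ absorbs $\mathbf i$ if $M\in\operatorname{Inv}(\mathbf i)$, and $M^+$ does otherwise.

**Lemma 1.** *Let $H$ be a half-space. Then $\xi\in\partial H$ in each of the following cases:*

*(a) $\operatorname{Inv}(\xi)\subseteq^*\operatorname{Inv}(\mathbf i)$ for some word $\mathbf i$ absorbed by $H$;*

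*(b) $\operatorname{Inv}(\xi)\subseteq^*\operatorname{Inv}(\eta)$ for some $\eta\in\partial H$.*

*Proof.* Suppose $\xi\notin\partial H$, and choose $p\in H$ on no wall. The ray $[p,\xi)$ gets arbitrarily far from $H$, so by (W3) it leaves some half-space $H_1\supsetneq H$. Repeating, we get half-spaces $H\subsetneq H_1\subsetneq H_2\subsetneq\cdots$ with $\xi\notin\partial H_k$. Their walls $M_k$ are distinct, and only finitely many separate $o$ from $p$. So for large $k$ we have $H_k=M_k^+$ and $M_k\in\operatorname{Inv}(\xi)$. In case (a), $H_k$ absorbs $\mathbf i$, so $M_k\notin\operatorname{Inv}(\mathbf i)$. In case (b), $\eta\in\partial H_k$, so $M_k\notin\operatorname{Inv}(\eta)$. Either way the hypothesis is contradicted. ∎

By Lemma 1(a) and (2.1), if $\operatorname{Inv}(\xi)\subseteq^*\operatorname{Inv}(\mathbf i)$, then
$$\operatorname{Inv}(\xi)\subseteq\operatorname{Inv}(\mathbf i),\quad\text{and}\quad \xi\in\partial M\ \text{ for all } M\in\operatorname{Inv}(\mathbf i)\setminus\operatorname{Inv}(\xi).\tag{3.1}$$

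**Lemma 2.** *If $\operatorname{Inv}(\xi)$ and $\operatorname{Inv}(\eta)$ are contained in $\operatorname{Inv}(\mathbf i)$, then $\angle(\xi,\eta)<\pi$.*

*Proof.* Otherwise choose $p_n$ with $\angle_{p_n}(\xi,\eta)\to\pi$, and $g_n\in W$ with $g_np_n\in K$. Along a subsequence, $g_np_n\to p$, $g_n\xi\to\xi'$ and $g_n\eta\to\eta'$ in the cone topology. By (B2), $\angle_p(\xi',\eta')=\pi$, so $[p,\xi')\cup[p,\eta')$ is a geodesic line. This line crosses some wall, because distant chambers are separated by many walls while the number of walls through a point is bounded. Hence $\xi'\notin\partial H$ and $\eta'\notin\partial H'$, where $H,H'$ are the two half-spaces of that wall in a suitable order. These conditions are open, so for large $n$ we have $\xi\notin\partial(g_n^{-1}H)$ and $\eta\notin\partial(g_n^{-1}H')$. One of these two half-spaces absorbs $\mathbf i$, contradicting Lemma 1(a). ∎

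**Lemma 3.** *Let $W$ be irreducible and not affine, and suppose that every $s\in S$ occurs infinitely often in $\mathbf i$. If $\operatorname{Inv}(\xi)\subseteq\operatorname{Inv}(\mathbf i)$, then $E=\operatorname{Inv}(\mathbf i)\setminus\operatorname{Inv}(\xi)$ is finite.*

*Proof.* Write $\mathbf j_\xi=t_1t_2\cdots$, with prefixes $v_n$ and roots $\rho_k=v_{k-1}\alpha_{t_k}$. Let $J$ be the set of letters occurring infinitely often in $\mathbf j_\xi$. Choose $n_0$ with $t_k\in J$ for all $k>n_0$. Put $v=v_{n_0}$ and $U=vV_J$. Then $v_nV_J=U$ for all $n\ge n_0$, and $\rho_k\in U$ for all $k>n_0$.

*Step 1: sums of consecutive roots orthogonal to $E$.* Let $\beta\in E$. By (3.1), the ray $[o,\xi)$ stays at bounded distance from $M_\beta$. As $n$ runs over the infinitely many indices for which $v_nK$ meets this ray, the walls $v_n^{-1}M_\beta$ therefore stay at bounded distance from $o$. So $v_n^{-1}\beta$ takes only finitely many values at these indices.

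Apply the pigeonhole principle to finitely many $\beta\in E$ that span the same subspace as $E$. We obtain an infinite set $N$ of indices $\ge n_0$ such that, for every $\beta\in E$, the root $v_n^{-1}\beta$ is independent of $n\in N$.

Call $(n,m]$ a *window* if $n<m$ lie in $N$ and $\{t_{n+1},\dots,t_m\}=J$. There are windows with $n$ arbitrarily large. By (R2), the roots $\rho_k$ with $k$ in a given window span $U$. Now
$$v_k^{-1}\beta=v_{k-1}^{-1}\beta-2\langle\rho_k,\beta\rangle\,\alpha_{t_k}.$$
Summing over a window and adding up the coordinates gives
$$\sum_{n<k\le m}\langle\rho_k,\beta\rangle=0\qquad\text{for all }\beta\in E.\tag{3.2}$$

*Step 2: $U=V$.* Fix $\beta\in E$. The element $v^{-1}r_\beta$ makes only finitely many positive roots negative. So we can choose a window in which all the roots $v^{-1}r_\beta\rho_k$ are positive. By (3.2), $r_\beta$ fixes $\sum_{n<k\le m}\rho_k$. Hence
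$$\sum_{n<k\le m}v^{-1}r_\beta\rho_k=v^{-1}\sum_{n<k\le m}\rho_k\in V_J.$$
A sum of positive roots lies in $V_J$ only if each term does. Thus $r_\beta\rho_k\in U$ throughout the window, and so $r_\beta$ preserves $U$.

The reflections in the roots $\rho_k$ with $k>n_0$ also preserve $U$, since these roots lie in $U$. So all but finitely many reflections in roots of $\operatorname{Inv}(\mathbf i)$ preserve $U$. By (R2), applied to a late stretch of $\mathbf i$ containing every letter, these reflections generate $W$. Hence $U$ is $W$-invariant, and $U=v^{-1}U=V_J$.

If some $s\notin J$ were adjacent in the Coxeter diagram to some $t\in J$, we would have $s\alpha_t\notin V_J$. Since $J\neq\emptyset$ and the diagram is connected, $J=S$.

*Step 3: $E$ is bounded.* Fix one window $(n,m]$. For $\beta\in E$, the terms of (3.2) exceed $-1$ by (R3), and they sum to zero. So each has absolute value less than $m-n$. The roots of the window span $V$, so the vector $z$ of (R5) is a linear combination of them. Hence $\langle z,\beta\rangle$ is bounded for $\beta\in E$. This number is at least the sum of the coordinates of the positive root $\beta$. Thus $E$ is bounded, and it is finite by (R4). ∎

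## 4. The cone of a word

For $u\in\widehat X$, let $\operatorname{Inv}(u)$ be the set of walls met by the ray $u$. It is empty for $u=0$, and otherwise depends only on the direction of $u$. Define
$$Q(\mathbf i)=\{u:\operatorname{Inv}(u)\subseteq^*\operatorname{Inv}(\mathbf i)\},\qquad D(\mathbf i)=\{u:\operatorname{Inv}(u)=^*\operatorname{Inv}(\mathbf i)\}.$$
By (3.1),
$$Q(\mathbf i)=\{u:\operatorname{Inv}(u)\subseteq\operatorname{Inv}(\mathbf i)\}=\widehat Y,\qquad\text{where } Y=\bigcap_{M\notin\operatorname{Inv}(\mathbf i)}M^+.\tag{4.1}$$
The set $Y$ is closed and convex. It is unbounded, since it contains every $w_no$. So $Q(\mathbf i)$ is convex and is not $\{0\}$.

**Proposition 4.** *The set $D(\mathbf i)$ is nonempty. If $(u_t)_{0\le t\le1}$ is a constant-speed segment in $\widehat X$ with $u_0\in D(\mathbf i)$ and $u_1\in Q(\mathbf i)$, then $u_t\in D(\mathbf i)$ for all $t<1$.*

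*Proof.* *Reduction.* By (2.2), deleting a prefix $w$ from $\mathbf i$ replaces $Q(\mathbf i)$ and $D(\mathbf i)$ by their images under the isometry of $\widehat X$ induced by $w^{-1}$. So we may assume that each letter of $\mathbf i$ occurs infinitely often. Let $J$ be the set of these letters, with components $J_1,\dots,J_r$. The letters from $J_k$ form an infinite reduced word $\mathbf i_k$ of $W_{J_k}$, and $\operatorname{Inv}(\mathbf i)=\bigsqcup_k\operatorname{Inv}(\mathbf i_k)$.

By (4.1) and (R1), a ray $u\in Q(\mathbf i)$ is covered by chambers $vK$ with $v\in W_J$. It therefore stays at bounded distance from $X_J$, and so lies in $X_J=\prod_kX_{J_k}$. A ray in this product crosses exactly the walls crossed by its components. Hence
$$Q(\mathbf i)=\prod_kQ(\mathbf i_k),\qquad D(\mathbf i)=\prod_kD(\mathbf i_k),$$
where the factors are taken in the cones $\widehat{X_{J_k}}$. The components of a constant-speed segment are constant-speed segments. So it suffices to treat the case where $W$ is irreducible and every $s\in S$ occurs infinitely often.

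*Non-affine case.* By Lemma 3, $D(\mathbf i)=Q(\mathbf i)\setminus\{0\}$, which is nonempty. The segment lies in $Q(\mathbf i)$ by convexity. It remains to see that $u_t\ne0$ for $t<1$. This is clear if $u_1=0$, and follows from Lemma 2 and (B3) otherwise.

*Affine case.* Here $\widehat X=X$ is a Euclidean space with origin $o$. For each family of parallel walls, choose a nonzero linear form $f$ that is constant on each of those walls. The gallery $(w_nK)$ crosses no wall twice, so it moves monotonically through the strips of each family. After changing the signs of some forms, each sequence $f(w_no)$ is therefore bounded or tends to $+\infty$. Let $F_0$ and $F_+$ be the corresponding sets of forms, and put $L=\bigcap_{f\in F_0}\ker f$.

Up to a finite set, $\operatorname{Inv}(\mathbf i)$ consists of the walls $\{f=c\}$ with $f\in F_+$ and $c>0$. The ray with velocity $u$ crosses the wall $\{f=c\}$ exactly when $cf(u)>0$. Hence
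$$Q(\mathbf i)=\{u\in L: f(u)\ge0\ \ \forall f\in F_+\},\qquad D(\mathbf i)=\{u\in L: f(u)>0\ \ \forall f\in F_+\}.$$
The claim about segments follows by linearity. Finally, the points $w_no$ stay at bounded distance from $L$, so their orthogonal projections to $L$ lie in $D(\mathbf i)$ for large $n$. ∎

## 5. Proof of Theorem A

We first check that
$$C(\xi)=\{\eta:\operatorname{Inv}(\eta)=^*\operatorname{Inv}(\xi)\},\qquad \partial_TX(\mathbf i)=\{\xi:\operatorname{Inv}(\xi)=^*\operatorname{Inv}(\mathbf i)\}.\tag{5.1}$$
In the first equality, "$\subseteq$" follows from (2.1) and "$\supseteq$" from Lemma 1(b). In the second, "$\subseteq$" follows from (2.2), since $\operatorname{Inv}(p)$ is finite.

For the remaining inclusion, suppose $\operatorname{Inv}(\xi)=^*\operatorname{Inv}(\mathbf i)$. By (3.1), $\operatorname{Inv}(\mathbf i)=\operatorname{Inv}(w_n)\cup\operatorname{Inv}(\xi)$ for some $n$. Put $p=w_no$. If $M\in\operatorname{Inv}(p)$, then $M^-$ absorbs $\mathbf i$, so $\xi\in\partial M^-$ by Lemma 1(a), and $M\notin\operatorname{Inv}(p,\xi)$. By (2.1), any other wall lies in $\operatorname{Inv}(p,\xi)$ exactly when it lies in $\operatorname{Inv}(\xi)$. Thus $\operatorname{Inv}(\mathbf i)=\operatorname{Inv}(p)\sqcup\operatorname{Inv}(p,\xi)$, which proves (5.1).

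So $\partial_TX(\mathbf i)$ is the set of directions of $D(\mathbf i)$. By Proposition 4 it is nonempty.

**Parts 1 and 2.** These follow at once from (5.1), nonemptiness, and the fact that $\xi\in\partial_TX(\mathbf j_\xi)$ for every $\xi$.

**Parts 3 and 4.** Let $Y$ be as in (4.1), and take $\xi\in\partial_TX(\mathbf i)$ and $\eta\in\partial Y$. By Lemma 2 and (B3), there is a unique Tits geodesic from $\xi$ to $\eta$, namely the radial projection of the segment between them in $\widehat X$. By Proposition 4, all its points except possibly $\eta$ lie in $\partial_TX(\mathbf i)$.

Taking $\eta\in\partial_TX(\mathbf i)$ gives part 3. Taking $\eta\in\partial Y$ arbitrary shows that $\partial_TX(\mathbf i)$ is dense in the closed set $\partial Y$.

It remains to see that $\partial Y=\bigcup_{\mathbf j\le\mathbf i}\partial_TX(\mathbf j)$. If $\mathbf j\le\mathbf i$, then $D(\mathbf j)\subseteq Q(\mathbf i)=\widehat Y$. Conversely, if $\eta\in\partial Y$, then $\mathbf j_\eta\le\mathbf i$ and $\eta\in\partial_TX(\mathbf j_\eta)$. This gives part 4. ∎

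## 6. Two complements

Neither of these is needed for Theorem A.

### The order within a block

Let $\mathcal M=\{M:\xi\in\partial M\}$, and let $W(\xi)$ be generated by the reflections in these walls. The second theorem of [LT] also follows quickly.

**Theorem B** ([LT, Theorem 2]). *If $\partial_TX(\mathbf i)=C(\xi)$, then the inversion sets of the words in the block of $\mathbf i$, ordered by inclusion, form a poset isomorphic to the weak order of $W(\xi)$.*

*Proof.* A reflection fixes $\xi$ exactly when its wall lies in $\mathcal M$. So $\mathcal M$ is the set of walls of all reflections in $W(\xi)$. By the theorem of Deodhar [De] and Dyer [Dy, §3], $W(\xi)$ is a Coxeter group in which the inversion set of an element $w'$ is $\operatorname{Inv}(w')\cap\mathcal M$. Its weak order is inclusion of these sets.

Every set $\operatorname{Inv}(w)\cap\mathcal M$ with $w\in W$ is of this form. Indeed, write $w=w'x$ with $w'\in W(\xi)$ and $x$ shortest in $W(\xi)w$. No wall of $\mathcal M$ separates $o$ from $xo$, so none separates $w'o$ from $wo$. It therefore suffices to show that the inversion sets in the block are exactly the sets
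$$A_w=\operatorname{Inv}(\xi)\sqcup(\operatorname{Inv}(w)\cap\mathcal M),\qquad w\in W.$$

By (5.1) and (3.1), a word in the block has inversion set $A_w$ for any sufficiently long prefix $w$. Conversely, given $w$, follow the ray $[wo,\xi)$. By (2.1), it crosses no wall of $\mathcal M$, and it ends on the same side of every other wall as $[o,\xi)$. It passes from $M^-$ to $M^+$ only for walls $M$ in the finite set $\operatorname{Inv}(w)$. After those crossings, the inversion sets of its chambers increase, with union $A_w$. By (R1), $A_w$ is the inversion set of a word, and this word lies in the block. ∎

### The hyperbolic metric

Lam and Thomas note that, for a cocompact reflection group of $\mathbb H^n$, one may take $X=\mathbb H^n$ instead. Lemmas 1 and 2 and §5 apply unchanged, so only Proposition 4 needs checking.

Since $W$ is word hyperbolic, the Tits boundary for the piecewise Euclidean metric is discrete. Parts 1 and 4 of Theorem A then show that $\mathbf j\le\mathbf i$ forces $\mathbf j$ and $\mathbf i$ into the same block. In $\mathbb H^n$, Lemma 2 shows that $Q(\mathbf i)$ has a single direction $\xi$. As $\mathbf j_\xi\le\mathbf i$, we get $D(\mathbf i)=Q(\mathbf i)\setminus\{0\}$, and Proposition 4 follows.
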